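# The sharp rate of decentralized ADMM when only the sum is strongly convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maros and Jaldén proved that generalized decentralized ADMM converges Q-linearly when the local functions are convex and smooth and only their sum is strongly convex. Let $\kappa$ be the condition number of the problem and $\chi$ that of the network. Their theorem guarantees at best order $\kappa^2\chi^{3/2}\log(1/\varepsilon)$ iterations. We prove that the same algorithm, with a suitable penalty parameter, needs only $O((\sqrt{\kappa\chi}+\chi)\log(1/\varepsilon))$ iterations, and that quadratic growth of the sum suffices. We give a matching lower bound on cycles, and show that no one-step estimate in the usual norm can give this rate. The same proof gives the sharp bound $O((\kappa+\chi)\log(1/\varepsilon))$ for EXTRA. It also shows that restarted ADMM attains the optimal communication complexity $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$.

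## 1. Setting

A connected undirected network of $n\ge2$ agents minimizes $f=\frac1n\sum_i f_i$ on $\mathbb R^p$. Throughout we assume the following.

**Assumption A.** Each $f_i$ is convex with $L$-Lipschitz gradient. The set $S=\arg\min f$ is nonempty, and for some $0<\mu\le L$,
$$f(\xi)-\min f\ge\tfrac\mu2\operatorname{dist}(\xi,S)^2\qquad(\xi\in\mathbb R^p).$$

This holds if $f$ is $\mu$-strongly convex, which is the hypothesis of [1]. It also covers rank-deficient least squares.

Let $\mu_0\in[0,\mu]$ be a common strong convexity constant of the $f_i$. **The main case is $\mu_0=0$.** Let $\Lambda$ be the (possibly weighted) graph Laplacian, with eigenvalues $0<\lambda_2\le\dots\le\lambda_n$, and let $D$ be the degree matrix. Put
$$\kappa=L/\mu,\qquad \kappa_0=L/\mu_0\in[\kappa,\infty],\qquad \chi=\lambda_n/\lambda_2 .$$

For $x=(x^{(1)},\dots,x^{(n)})\in\mathbb R^{np}$ let $F(x)=\sum_i f_i(x^{(i)})$. Let $\mathcal C$ be the subspace of vectors with equal blocks. We identify an $n\times n$ matrix with its Kronecker product with $I_p$.

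### The iteration

Fix symmetric matrices $K\succeq0$ and $R\succ0$ with $\ker K=\mathcal C$, and fix $\eta\in(0,2)$. Put $M=R-K$. From any $x_0\in\mathbb R^{np}$ and $y_0\in\mathcal C^\perp$, iterate
$$R(x_t-x_{t-1})+Kx_{t-1}+y_{t-1}+g_t=0,\qquad y_t=y_{t-1}+\eta Kx_t. \tag{1}$$
We treat two forms together:

- the **implicit form**, where $g_t=\nabla F(x_t)$ and $M\succeq0$;
- the **explicit form**, where $g_t=\nabla F(x_{t-1})$ and $M\succeq2LI$.

The generalized decentralized ADMM (D-ADMM) of [1], with penalty $\rho>0$ and diagonal proximal matrix $P\succeq0$, is the implicit form with
$$K=\rho\Lambda,\qquad R=2\rho D+P. \tag{2}$$
In the notation of [1], $K=\frac\rho2\mathbf E_{\rm o}^T\mathbf E_{\rm o}$, $y=\mathbf E_{\rm o}^T\boldsymbol\alpha$ and $M=\mathbf M$.

If $R=I/\alpha$ and $y_0=\eta Kx_0$, eliminating $y$ gives
$$x_1=Wx_0-\alpha g_1,\qquad x_{t+1}=(I+W)x_t-\widetilde Wx_{t-1}-\alpha(g_{t+1}-g_t),$$
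where $W=I-\alpha(1+\eta)K$ and $\widetilde W=I-\alpha K$. This is EXTRA [7] in the explicit form and P-EXTRA [8] in the implicit form. The usual choice $\widetilde W=(I+W)/2$ corresponds to $\eta=1$.

### The error measure

Write $|x|_B^2=\langle x,Bx\rangle$. With $K^+$ the pseudoinverse of $K$, write $\langle v,w\rangle_*=\langle v,K^+w\rangle$ and $|v|_*^2=\langle v,v\rangle_*$. Put
$$\|(x,y)\|^2=|x|_M^2+\eta^{-1}|y|_*^2 .$$
For D-ADMM this is exactly the $\mathbf H$-seminorm of [1].

Let $X^\star=\{(\xi,\dots,\xi):\xi\in S\}$. The vector $y^\star=-\nabla F(x^\star)$ does not depend on $x^\star\in X^\star$, as we check in Section 4. Define
$$d(u)=\min_{x^\star\in X^\star}\|u-(x^\star,y^\star)\|,\qquad u_t=(x_t,y_t),\qquad d_t=d(u_t).$$
The minimum is attained because $|\cdot|_M=|\cdot|_R$ on $\mathcal C$. Finally, let
$$r=\lambda_{\max}(M),\qquad k=\text{the smallest positive eigenvalue of }K.$$

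## 2. Previous results and what is new

Iteration counts in this section omit the factor $\log(1/\varepsilon)$.

**The theorem being improved.** For strongly convex $f$ and $\eta\in(0,1)$, Maros and Jaldén [1, Theorem 1] prove $d_t^2\le d_{t-1}^2/(1+\delta)$. In our notation, the constants supplied by their Theorem 1 and Lemma 2 satisfy
$$\delta\le\frac{2\eta k\mu_g}{L_g^2+2\eta kr},\qquad \mu_g\le\frac{(1-\eta)k}{4\kappa^2},\qquad L_g\ge(1-\eta)\chi k .$$
Also $r\ge\chi k$, because the signless Laplacian $2D-\Lambda$ has largest eigenvalue at least $\lambda_n$. Applying the AM–GM inequality to the denominator gives $1/\delta\ge\kappa^2\chi^{3/2}$ for every choice of parameters.

**ADMM.** The better explicit global bounds that I know of require every $f_i$ to be strongly convex. Shi et al. [2] obtain order $\kappa_0\sqrt\chi+\chi$. Makhdoumi and Ozdaglar [3] obtain order $\sqrt{\kappa_0}\,\deg_{\max}^2/(\lambda_2\sqrt{\deg_{\min}})$ for a node-based variant. Both bounds are infinite when $\mu_0=0$.

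Iutzeler et al. [4] need only the sum of the Hessians at the solution to be positive definite. They express the asymptotic rate as an instance-dependent spectral radius. Linear convergence under abstract error bounds [5], and convergence for dual steps in $(0,2)$ [6], are also known. I do not claim these qualitative facts as new.

**EXTRA.** Linear convergence under aggregate strong convexity is proved in [7]; see also [9]. Li and Lin [10] prove the additive bound $O(\kappa_0+\chi)$, again for strongly convex $f_i$.

**Other algorithms.** Black-box decentralized methods need $\Omega(\sqrt{\kappa\chi})$ communication rounds in the worst case, even when $\mu_0=\mu$ [11, 12]. The order $\sqrt{\kappa_0\chi}$ is attained in [11, 13].

When only $f$ is strongly convex, Mudag [14] uses $O(\sqrt{\kappa_g\chi}\log\kappa)$ rounds, where $\kappa_g\le\kappa$ is the condition number of $f$ itself. Over the class defined by $L$ and $\mu$, this is $O(\sqrt{\kappa\chi}\log\kappa)$. See [15] for the current status of bounds in terms of $\kappa_g$, which we do not study.

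**New results.** The upper bounds below hold under Assumption A with $\mu_0=0$.

| Quantity | Earlier bound | This paper | Lower bound |
|---|---|---|---|
| D-ADMM iterations | $\kappa^2\chi^{3/2}$ at best [1] | $O(\sqrt{\kappa\chi}+\chi)$ | same order (Theorem 3) |
| One-step constant $1/\delta$ | $\kappa^2\chi^{3/2}$ at best [1] | $13\kappa\chi$ | $\kappa\chi/4$ (Theorem 4) |
| EXTRA iterations | $O(\kappa_0+\chi)$ if $\mu_0>0$ [10] | $O(\kappa+\chi)$ | same order (Theorem 3) |
| Communication rounds | $O(\sqrt{\kappa\chi}\log\kappa)$ [14] | $O(\sqrt{\kappa\chi})$, by restarted D-ADMM | same order [11, 12] |

The first row is the main result. It concerns the last iterate of the unmodified algorithm.

## 3. Statements

Define
$$a=\frac r\mu,\qquad b=\frac1\eta\Big(\frac{2L}k+\frac1{2-\eta}\Big),\qquad c=\frac{2r}{\eta k},\qquad \beta=1+\frac{2L}{(2-\eta)k}.$$

**Theorem 1.** Under Assumption A, either form of (1) has the following properties, for every $\eta\in(0,2)$ and every initial state. Here $T$ denotes an integer.

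**(i) One step.** For $t\ge1$, with $1/\delta=a\beta+b+c$,
$$d_t^2\le\frac{d_{t-1}^2}{1+\delta},\qquad \operatorname{dist}(x_t,X^\star)^2\le\frac\beta\mu\,d_{t-1}^2 .$$

**(ii) Accelerated rate.** If $T\ge32\max\{a,\,b+c\}$, then
$$d_{t+T}^2\le\tfrac34\,d_t^2\qquad\text{for all }t\ge0. \tag{3}$$

**(iii) Strongly convex components.** If $\mu_0>0$, then (3) also holds whenever $T\ge8\max\{r/\mu_0,\,b\}$.

**(iv) Averaging.** If $T\ge8\max\{a,b\}$, the averages
$$\bar x=\frac1T\sum_{t=1}^Tx_t,\qquad \bar q=\frac1T\sum_{t=1}^T(y_{t-1}+Kx_t)\in\mathcal C^\perp$$
satisfy $d(\bar x,\bar q)^2\le\frac34d_0^2$.

Part (i) involves the product of $r/\mu$ and $L/k$, whereas part (ii) involves only their sum. For fixed $\eta$, parts (ii) and (iii) together give $d_t^2\le\varepsilon d_0^2$ after $O(\Gamma\log(1/\varepsilon))$ iterations, where
$$\Gamma=1+\frac r\mu+\frac Lk+\frac r{k+\mu_0}. \tag{4}$$

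The accelerated convergence is also Q-linear, in an error measure within a factor $4/3$ of $d^2$. Let $G$ be the iteration map, let $T$ be as in (ii) or (iii), and put
$$\theta=(3/4)^{1/T},\qquad V(u)=\max_{0\le j<T}\theta^{-j}d(G^ju)^2 .$$
Since $d$ is nonincreasing along trajectories, $d^2\le V\le\frac43d^2$. By (3), $\theta^{-T}d(G^Tu)^2\le d(u)^2$, and therefore $V(Gu)\le\theta V(u)$.

**Corollary 2.** Consider standard D-ADMM, that is, (2) with $P=0$ and $\eta=1$, on any connected graph.

1. With $\rho=\sqrt{\mu L/(\lambda_2\lambda_n)}$, inequality (3) holds for $T=\lceil64\sqrt{\kappa\chi}+160\chi\rceil$. Moreover $1/\delta\le13\kappa\chi$.
2. With the same $\rho$, restart from $(\bar x,\bar q)$ every $\lceil24\sqrt{\kappa\chi}\rceil$ iterations. This reduces $d^2$ by a factor $\varepsilon$ in $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$ communication rounds.
3. If $\mu_0>0$ and $\rho=\sqrt{\mu_0L/(\lambda_2\lambda_n)}$, then (3) holds for $T=\lceil24\sqrt{\kappa_0\chi}\rceil$.

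For EXTRA with $W=I-\Lambda/\lambda_n$, $\widetilde W=(I+W)/2$ and $\alpha=1/(4L)$, inequality (3) holds for $T=\lceil\max\{128\kappa,192\chi\}\rceil$.

*Proof.* For D-ADMM, $k=\rho\lambda_2$ and $r\le2\rho\deg_{\max}\le2\rho\lambda_n$. Put $s=\sqrt{\kappa\chi}\ge1$. The first choice of $\rho$ gives $a\le2s$, $b=\beta=2s+1$ and $c\le4\chi$. Claims 1 and 2 follow from Theorem 1, since each iteration uses one communication round and the averages are computed locally. Claim 3 is the same calculation with $\mu_0$ in place of $\mu$.

For EXTRA, $M=4L\widetilde W\succeq2LI$, $r=4L$ and $k=2L/\chi$. Hence $a=4\kappa$ and $b+c=5\chi+1$. ∎

Every term of (4) is necessary.

**Theorem 3.** Let the graph be the cycle on $n\ge3$ nodes, and let $0\le\mu_0\le\mu\le L/2$. Consider either form of (1) with $K=\rho\Lambda$, $R=rI$ and any $\eta\in(0,2)$. This includes D-ADMM with any $\rho>0$ and any $P=\pi I\succeq0$.

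There are $L$-smooth, $\mu_0$-strongly convex quadratics $f_i$ on $\mathbb R^2$ with $\mu$-strongly convex average, and an initial state, such that $\sigma=\limsup_t d_t^{1/t}$ satisfies
$$\frac1{1-\sigma}\ \ge\ \frac\Gamma7\ \ge\ \frac1{18}\min\big\{\sqrt{\kappa\chi}+\chi,\ \sqrt{\kappa_0\chi}\big\}.$$
In the explicit form with $\mu_0=0$, we also have $\Gamma\ge\kappa+\chi$.

Thus, on cycles and after optimizing $\rho$, $\pi$ and $\eta$, the worst-case complexity of D-ADMM is
$$\Theta\Big(\min\{\sqrt{\kappa\chi}+\chi,\ \sqrt{\kappa_0\chi}\}\,\log\frac1\varepsilon\Big).$$
Passing from $\mu_0=\mu$ to $\mu_0=0$ therefore costs an additive term of order $\chi$, and restarting removes that term.

The last theorem shows that an inequality of the form proved in [1] cannot give the true rate.

**Theorem 4.** Consider D-ADMM on a connected regular graph, with any $\rho>0$, any $\eta\in(0,2)$ and any diagonal $P\succeq0$. Let $\varphi$ be an eigenvector of $\Lambda$ for $\lambda_2$ with $\sum_i\varphi_i^2=n$, and suppose $\kappa\ge2\max_i\varphi_i^2$. (On a cycle, $\kappa\ge4$ suffices.)

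There are convex $L$-smooth quadratics on $\mathbb R^2$ with $\mu$-strongly convex average, and an initial state with $d_0>0$, such that
$$d_1^2\ge\frac{d_0^2}{1+4/(\kappa\chi)} .$$

## 4. Basic estimates

Fix $x^\star\in X^\star$ and put $y^\star=-\nabla F(x^\star)$. Optimality gives $y^\star\in\mathcal C^\perp$. The function
$$\Phi(x)=F(x)-F(x^\star)+\langle y^\star,x\rangle$$
is convex and $L$-smooth, with minimum value $0$ at $x^\star$. It vanishes on all of $X^\star$, so its gradient vanishes there too. This shows that $y^\star$ is independent of $x^\star$. Smoothness and Assumption A give
$$|\nabla\Phi(x)|^2\le2L\Phi(x)\quad(x\in\mathbb R^{np}),\qquad 2\Phi(z)\ge\mu\operatorname{dist}(z,X^\star)^2\quad(z\in\mathcal C). \tag{5}$$

Replacing $F$ by $\Phi$ and $y_t$ by $y_t-y^\star$ preserves (1). **In Sections 4 and 5 we therefore assume $F=\Phi$ and $y^\star=0$.**

Put $\Delta_t=x_t-x_{t-1}$ and $q_t=y_{t-1}+Kx_t$. Both $y_t$ and $q_t$ lie in $\mathcal C^\perp$, and the first equation of (1) becomes
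$$g_t+q_t+M\Delta_t=0. \tag{6}$$
We repeatedly use
$$|v|_*\le|v|/\sqrt k,\qquad |Kx|_*=|x|_K,\qquad |Mx|\le\sqrt r\,|x|_M,$$
and the identity $\langle v,x\rangle=\langle v,Kx\rangle_*$ for $v\in\mathcal C^\perp$. Define the dissipation
$$e_t=2\Phi(x_t)+\tfrac12|\Delta_t|_M^2+(2-\eta)|x_t|_K^2\ \ge0 .$$

**Lemma 5.** For every $w\in\mathbb R^{np}$ and $t\ge1$,
$$\|u_t-(w,0)\|^2+e_t\le\|u_{t-1}-(w,0)\|^2+2\Phi(w)+2\langle q_t,w\rangle. \tag{7}$$

*Proof.* First,
$$2\langle g_t,x_t-w\rangle\ge2\Phi(x_t)-2\Phi(w)-\tfrac12|\Delta_t|_M^2 .$$
In the implicit form this follows from convexity. In the explicit form it follows from convexity at $x_{t-1}$, the descent lemma, and $L|\Delta_t|^2\le\frac12|\Delta_t|_M^2$.

Next, expanding squares gives
$$2\langle M\Delta_t,x_t-w\rangle=|x_t-w|_M^2-|x_{t-1}-w|_M^2+|\Delta_t|_M^2,$$
$$2\langle q_t,x_t-w\rangle=\eta^{-1}\big(|y_t|_*^2-|y_{t-1}|_*^2\big)+(2-\eta)|x_t|_K^2-2\langle q_t,w\rangle .$$
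Add the three relations. Their left sides sum to zero by (6). ∎

For $w\in X^\star$, the last two terms of (7) vanish. So the distance to each primal-dual solution is nonincreasing, and
$$d_t^2+e_t\le d_{t-1}^2,\qquad \sum_{t=1}^Te_t\le d_0^2-d_T^2,\qquad |y_t|_*\le\sqrt\eta\,d_0,\qquad |x_t-x_0|_M\le2d_0. \tag{8}$$

**Lemma 6.** For $t\ge1$,
$$\max\{|q_t|_*^2,\ |y_{t-1}|_*^2,\ |y_t|_*^2\}\le\eta(b+c)\,e_t, \tag{9}$$
$$\big(|g_t|_*+|x_t|_K\big)^2\le\eta b\,e_t. \tag{10}$$
For every $x\in\mathbb R^{np}$,
$$\sqrt\mu\,\operatorname{dist}(x,X^\star)\le\sqrt{2\Phi(x)}+\sqrt{2L/k}\;|x|_K. \tag{11}$$

*Proof of (9).* By (6), $q_t=-\nabla\Phi(x_t)-h_t$, where $h_t=M\Delta_t+g_t-\nabla\Phi(x_t)$. We claim that $|h_t|^2\le r|\Delta_t|_M^2$.

In the implicit form $h_t=M\Delta_t$, and the claim is immediate. In the explicit form, $h_t=\nabla\psi(x_t)-\nabla\psi(x_{t-1})$ with $\psi=\frac12|\cdot|_M^2-\Phi$. Both $\psi$ and $\frac r2|\cdot|^2-\psi$ are convex. Cocoercivity of $\nabla\psi$ [21, Theorem 2.1.5] and monotonicity of $\nabla\Phi$ then give
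$$|h_t|^2\le r\langle h_t,\Delta_t\rangle\le r|\Delta_t|_M^2 .$$

Now $y_{t-1}=q_t-Kx_t$ and $y_t=q_t+(\eta-1)Kx_t$, with $|\eta-1|<1$. So each of $|q_t|_*$, $|y_{t-1}|_*$ and $|y_t|_*$ is at most
$$\sqrt{L/k}\,\sqrt{2\Phi(x_t)}+\sqrt{2r/k}\,\sqrt{\tfrac12|\Delta_t|_M^2}+|x_t|_K .$$
By Cauchy–Schwarz, the square of this is at most $\big(\frac{L+2r}k+\frac1{2-\eta}\big)e_t\le\eta(b+c)e_t$.

*Proof of (10).* In both forms,
$$|g_t|\le\sqrt L\,\sqrt{2\Phi(x_t)}+\sqrt L\,\sqrt{\tfrac12|\Delta_t|_M^2}.$$
In the explicit form this uses $|g_t-\nabla\Phi(x_t)|\le L|\Delta_t|$ and $M\succeq2LI$. Apply Cauchy–Schwarz as before.

*Proof of (11).* Write $x=z+v$ with $z\in\mathcal C$ and $v\in\mathcal C^\perp$. The descent lemma and (5) give $2\Phi(z)\le(\sqrt{2\Phi(x)}+\sqrt L|v|)^2$. Since $\mu\le L$,
$$\mu\operatorname{dist}(x,X^\star)^2=\mu\operatorname{dist}(z,X^\star)^2+\mu|v|^2\le\big(\sqrt{2\Phi(x)}+\sqrt{2L}\,|v|\big)^2 .$$
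Finally, $|v|\le|x|_K/\sqrt k$. ∎

## 5. Proof of Theorem 1

### Part (i)

By (11) and Cauchy–Schwarz, $\mu\operatorname{dist}(x_t,X^\star)^2\le\beta e_t$. Together with (9), this gives
$$d_t^2\le r\operatorname{dist}(x_t,X^\star)^2+\eta^{-1}|y_t|_*^2\le(a\beta+b+c)\,e_t .$$
Both claims now follow from $d_t^2+e_t\le d_{t-1}^2$. ∎

### Part (ii)

The initial state is arbitrary, so it suffices to treat $t=0$. Put $A=b+c$ and $E=\sum_{t=1}^Te_t$. If $E\ge d_0^2/4$, then (3) follows from (8). Otherwise little is dissipated, and we show that the last iterate is close to the time average, which is close to a solution.

**Step 1: the time average is close to a solution.** By convexity, $2\Phi(\bar x)\le E/T$. The dual update telescopes to $K\bar x=(y_T-y_0)/(\eta T)$, so (8) gives
$$|\bar x|_K\le\frac{2d_0}{\sqrt\eta\,T}.$$
Insert these two bounds into (11) and use $2L/(\eta k)\le b$:
$$d(\bar x,0)\le\sqrt r\operatorname{dist}(\bar x,X^\star)\le\sqrt{\frac{aE}T}+\frac{2\sqrt{ab}}T\,d_0. \tag{12}$$

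**Step 2: the last iterate is close to the time average.** Fix $s\in\{1,\dots,T\}$. Apply (7) with $w=x_s$, sum over $t=s+1,\dots,T$, and discard the terms $e_t\ge0$:
$$\|u_T-(x_s,0)\|^2\le\eta^{-1}|y_s|_*^2+2(T-s)\Phi(x_s)+2\sum_{t=s+1}^T\langle q_t,x_s\rangle. \tag{13}$$

The last sum is present because $x_s$ need not lie in $\mathcal C$. Estimating it term by term would lose too much. Instead we sum over $s$ first, so that the dual update telescopes again:
$$\sum_{s=1}^T\sum_{t=s+1}^T\langle q_t,x_s\rangle=\sum_{t=1}^T\Big\langle q_t,\ \sum_{s=1}^{t-1}Kx_s\Big\rangle_*=\frac1\eta\sum_{t=1}^T\langle q_t,\ y_{t-1}-y_0\rangle_*. \tag{14}$$
By (9) and (8), the right side of (14) is at most
$$\sum_{t=1}^T\big(Ae_t+d_0\sqrt{Ae_t}\big)\le AE+d_0\sqrt{TAE}.$$
The other terms of (13) satisfy
$$\sum_{s=1}^T\eta^{-1}|y_s|_*^2\le AE,\qquad \sum_{s=1}^T2(T-s)\Phi(x_s)\le TE .$$
Average (13) over $s$ and use convexity of $\|\cdot\|^2$:
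$$\|u_T-(\bar x,0)\|^2\le\Big(1+\frac{3A}T\Big)E+2d_0\sqrt{\frac{AE}T}. \tag{15}$$

**Step 3: conclusion.** We have $E<d_0^2/4$ and $a,b,A\le T/32$. By the triangle inequality, (15) and (12),
$$d_T\le\left[\Big(\frac14+\frac3{128}+\frac1{\sqrt{32}}\Big)^{1/2}+\frac1{\sqrt{128}}+\frac1{16}\right]d_0\le(0.68+0.09+0.07)\,d_0 .$$
Since $0.84^2<3/4$, this proves (3). ∎

### Part (iii)

Here $X^\star$ is a single point of $\mathcal C$, which we translate to $0$. This leaves (1) unchanged. Put $a_0=r/\mu_0$ and $N=\max\{a_0,b\}$. Strong convexity gives
$$r|x_t|^2\le2a_0\Phi(x_t)\le a_0e_t. \tag{16}$$

Fix $m\ge1$ and put $Y^2=\eta^{-1}\sum_{t=1}^m|y_{t-1}|_*^2$. By (6), $y_{t-1}=-(g_t+Kx_t)-M\Delta_t$. Take the inner product with $K^+y_{t-1}$ and sum by parts. With $B_t=\langle Mx_t,K^+y_t\rangle$, we get
$$\eta Y^2=-\sum_{t=1}^m\langle g_t+Kx_t,\,y_{t-1}\rangle_*+B_0-B_m+\eta\sum_{t=1}^m\langle Mx_t,K^+Kx_t\rangle .$$
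We bound the terms on the right.

- By (10), (8) and Cauchy–Schwarz, the first sum has absolute value at most $\eta\sqrt b\,d_0Y$.
- The boundary terms satisfy $|B_t|\le\sqrt{r/k}\,|x_t|_M|y_t|_*\le\frac12\sqrt{\eta r/k}\,d_0^2$.
- The matrix $K^+K$ is an orthogonal projection, so by (16) and (8) the last term is at most $\eta a_0d_0^2$.

Divide by $\eta$, and use $\sqrt b\,d_0Y\le\frac12(bd_0^2+Y^2)$ and $r/(\eta k)\le a_0b$. This gives
$$Y^2\le\Big(b+2\sqrt{r/(\eta k)}+2a_0\Big)d_0^2\le5Nd_0^2 .$$
Take $m=T+1$ and use (16) once more. Since $d_t$ is nonincreasing,
$$Td_T^2\le\sum_{t=1}^Td_t^2\le6Nd_0^2 .$$
For $T\ge8N$ this is (3). ∎

### Part (iv)

Averaging (6) gives
$$\bar q=-\frac1T\sum_{t=1}^Tg_t-\frac1TM(x_T-x_0).$$
By (10), (8) and $r/(\eta k)\le ab$,
$$\eta^{-1/2}|\bar q|_*\le\Big(\sqrt{\frac bT}+\frac{2\sqrt{ab}}T\Big)d_0. \tag{17}$$
Estimate (12) holds for every $T\ge1$, and $E\le d_0^2$. If $T\ge8\max\{a,b\}$, the right sides of (12) and (17) are each at most $(8^{-1/2}+\frac14)d_0\le0.61\,d_0$. Hence
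$$d(\bar x,\bar q)^2=d(\bar x,0)^2+\eta^{-1}|\bar q|_*^2\le2(0.61)^2d_0^2\le\tfrac34d_0^2 .\qquad∎$$

**Sources of the techniques.** Using earlier iterates as comparison points is a device from last-iterate analysis of subgradient methods [16, 17]. Liu and Hu [18] recently used moving comparison points to obtain sublinear bounds for Douglas–Rachford splitting with steps of order $1/L$. The additional ingredient here is the cancellation (14), which allows infeasible comparison points without restricting the step size. Restarting primal-dual methods from averages is a known technique; see [19]. The cross term $B_t$ is similar to the one used in [20].

## 6. Proofs of the lower bounds

All instances below have the form $f_i(\xi)=\frac12\langle\xi,H_i\xi\rangle$ on $\mathbb R^2$, with $\frac1n\sum_iH_i\succeq\mu I$. Thus $X^\star=\{0\}$ and $y^\star=0$. Write $H=\operatorname{diag}(H_1,\dots,H_n)$.

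### Proof of Theorem 3

Since $K$ is singular, $M=rI-K$ does have largest eigenvalue $r$. The condition $M\succeq0$ gives $r\ge\chi k$.

Let $\omega_1,\dots,\omega_n$ be the equally spaced angles of the nodes around the cycle, and put
$$v^{(i)}=(\cos\omega_i,\ \sin\omega_i),\qquad \tau_i=(-\sin\omega_i,\ \cos\omega_i).$$
Then $Kv=kv$ and $\frac1n\sum_i\tau_i\tau_i^T=\frac12I$.

Suppose that $Hv=hv$ for a scalar $h$. Put $j=1$ in the implicit form and $j=0$ in the explicit form, and consider the quadratic polynomial
$$Q(z)=r(z-1)^2+k\big((1+\eta)z-1\big)+hz^j(z-1).$$
Note that $Q(1)=\eta k\ne0$. For each root $z$, substitution shows that
$$x_t=\operatorname{Re}(z^t)\,v,\qquad y_t=\eta k\operatorname{Re}\Big(\frac{z^{t+1}}{z-1}\Big)v$$
is a trajectory of (1). It has $\limsup_t d_t^{1/t}=|z|$, and $|z|<1$ by Theorem 1(i).

We use three instances.

**Instance 1: $H_i=\mu I$.** Start from $0\ne x_0\in\mathcal C$ and $y_0=0$. Then $x_t=\sigma^tx_0$ and $y_t=0$. Here $\sigma=r/(r+\mu)$ in the implicit form and $\sigma=1-\mu/r$ in the explicit form. In both cases
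$$\frac1{1-\sigma}\ge\frac r\mu .$$

**Instance 2: $H_i=LI$.** Here $h=L$. The roots $z_1,z_2$ of $Q$ satisfy
$$\frac1{1-z_1}+\frac1{1-z_2}=\frac{Q'(1)}{Q(1)}=\frac{L+(1+\eta)k}{\eta k}\ge\frac L{2k}.$$
So one of them satisfies
$$\frac1{1-|z|}\ge\frac1{|1-z|}\ge\frac L{4k}.$$

**Instance 3: $H_i=\mu_0I+2(\mu-\mu_0)\tau_i\tau_i^T$.** We have $\mu_0I\preceq H_i\preceq LI$, and the average Hessian is $\mu I$. Since $\tau_i\perp v^{(i)}$, we have $Hv=\mu_0v$.

The product of the roots of $Q$ is $(r-k)/(r+\mu_0)$ in the implicit form and $(r-k-\mu_0)/r$ in the explicit form. Both are at least $1-(k+\mu_0)/r$. The larger modulus $\sigma$ therefore satisfies $\sigma\ge\sigma^2\ge1-(k+\mu_0)/r$, that is,
$$\frac1{1-\sigma}\ge\frac r{k+\mu_0}.$$

Choose the slowest of the three trajectories. Since also $1/(1-\sigma)\ge1$, we obtain
$$\Gamma\le\frac{1+1+4+1}{1-\sigma}.$$

It remains to bound $\Gamma$ from below. From $r\ge\chi k$ we get
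$$\Gamma\ge\frac{\chi k}\mu+\frac Lk\ge2\sqrt{\kappa\chi}.$$
If $k\ge\mu_0$, then also $\Gamma\ge\chi/2$, so $\sqrt{\kappa\chi}+\chi\le\frac52\Gamma$. If $k<\mu_0$, then
$$\Gamma\ge\frac{\chi k}{2\mu_0}+\frac Lk\ge\sqrt{2\kappa_0\chi}.$$
These two cases give the stated bound. In the explicit form $r\ge2L$, so $\mu_0=0$ gives $\Gamma\ge2\kappa+\chi$. ∎

### Proof of Theorem 4

Let $\gamma=\sqrt{2/\kappa}$. By hypothesis $\gamma|\varphi_i|\le1$ for all $i$. Also $\gamma\le1$, because $\max_i\varphi_i^2\ge1$. Put
$$w_i=(1,\,-\gamma\varphi_i),\qquad H_i=\tfrac L2\,w_iw_i^T .$$
Then $0\preceq H_i\preceq LI$. Since $\sum_i\varphi_i=0$,
$$\frac1n\sum_iH_i=\frac L2\operatorname{diag}(1,\gamma^2)\succeq\mu I .$$

Start from $x_0^{(i)}=(\gamma\varphi_i,\,1)$ and $y_0=-Kx_0$. Then $Hx_0=0$, so (1) gives $x_1=x_0$ and $y_1=(\eta-1)Kx_0$. Therefore
$$d_0^2-d_1^2=(2-\eta)|x_0|_K^2=(2-\eta)k\gamma^2n\le\frac{4kn}\kappa .$$
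Let $\deg$ be the common degree, so that $\lambda_n\le2\deg$. The second coordinates of $x_1$ form the all-ones vector, and hence
$$d_1^2\ge|x_1|_M^2\ge\mathbf 1^T(2\rho D+P)\mathbf 1\ge2\rho n\deg\ge\rho n\lambda_n=n\chi k .$$
Dividing the two estimates gives $d_0^2/d_1^2\le1+4/(\kappa\chi)$. ∎

## 7. Scope

The upper bounds hold on every connected graph and for every diagonal $P\succeq0$. Theorem 3 establishes sharpness on cycles with $P=\pi I$. It leaves open whether node-dependent proximal weights can remove the additive $\chi$ without restarts. Sharpness is up to constant factors for fixed $\eta$; the numerical constants and their dependence on $\eta$ near $0$ and $2$ have not been optimized.
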